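\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\E{{\mathbf E}}
\def\P{{\mathbf P}}
\def\LL{{\mathcal L}}
\def\EE{{\mathcal E}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}

\begin{document}

\title{\Large\bf Cranston--McConnell Inequalities for\\ Non-symmetric L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim and Song used intrinsic ultracontractivity to show that the expected
conditional lifetimes are bounded in any bounded open set, for a large class
of L\'evy processes that jump in all directions. Intrinsic
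ultracontractivity can fail as soon as one direction is missing.

In this paper, we bound the conditional lifetimes without it. If a L\'evy
process in $\R^d$ has order at least $\alpha$, and its L\'evy measure
dominates a positive definite measure of dimension $\beta$ with
$\alpha+\beta>d$, then the lifetimes are bounded uniformly over all open
subsets of a ball. We also obtain the conditional gauge theorem for bounded
potentials and the exact tails of the lifetimes. A second argument settles
the critical case for planar stable processes. As a result, a nondegenerate
symmetric $\alpha$-stable process in the plane has bounded conditional
lifetimes in every bounded domain if and only if $\alpha\ge1$ or its spectral
measure has full support. We show that the critical index can be larger for
non-symmetric processes.
\end{abstract}

\section{Introduction}

Let $X$ be a L\'evy process in $\R^d$ with L\'evy measure $\nu$, and let
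$X^D$ be $X$ killed when it leaves a bounded open set $D$. Each excessive
function $h$ of $X^D$ defines a conditioned process, Doob's $h$-process, with
law $\P^h_x$ and lifetime $\zeta$. Put
$$
\LL(D):=\sup\{\E^h_x[\zeta]:\ h\text{ excessive for }X^D,\ 0<h(x)<\infty\}.
$$
Thus $\LL(D)<\infty$ means that no such conditioning can keep the process in
$D$ for an arbitrarily long mean time.

Cranston and McConnell \cite{CM} proved that planar Brownian motion has
conditional lifetimes bounded by a multiple of the area of $D$, however
irregular $D$ is. They also found a bounded domain in $\R^3$ in which the
lifetimes are unbounded. Chung \cite{C} gave a short proof of the planar
result; for diffusions see \cite{Ba,BB}. For jump processes in irregular sets,
finiteness of $\LL(D)$ has been deduced from intrinsic ultracontractivity, a
notion due to Davies and Simon \cite{DS}. That property was established for
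isotropic stable processes in \cite{CS,Ku} and for other symmetric L\'evy
processes in \cite{G}.

Kim and Song \cite{KS} treated non-symmetric L\'evy processes. Under
regularity assumptions, they proved intrinsic ultracontractivity in every
bounded open set when the Lebesgue measure is absolutely continuous with
respect to $\nu$. From this they derived $\LL(D)<\infty$ and the asymptotics
of $\P^h_x(\zeta>t)$. Chen and Wang \cite{CW} weakened the condition on $\nu$
to the requirement that its support contain a ball about the origin. All these
results for arbitrary sets need jumps in every direction. Without such jumps
intrinsic ultracontractivity can fail (Remark \ref{r:IU}). To our knowledge,
it was not known whether $\LL(D)$ is finite for every bounded domain even when
$X$ is a pair of independent Cauchy processes.

In this paper we prove inequalities of Cranston--McConnell type for such
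processes. Suppose that the real part of the characteristic exponent of $X$
grows at least like $|\xi|^\alpha$. Suppose also that $\nu$ dominates a
nonzero positive definite measure $\sigma$ with
$\sigma(B(0,r))\le cr^\beta$. For instance, $\sigma$ may live on a line, and
then $\beta=1$. Nothing is assumed about the rest of $\nu$ or about the drift.
Theorem \ref{t:main} shows that
\begin{equation}\label{e:intro}
\alpha+\beta>d\quad\Longrightarrow\quad
\sup_{D\subset B(0,R)}\LL(D)<\infty\ \text{ for every }R>0 .
\end{equation}
It also gives the conditional gauge theorem for bounded potentials. When $X^D$
is irreducible, Theorem \ref{t:gap} gives the asymptotics of
$\P_x^h(\zeta>t)$, uniformly in $x$ and $h$.

For planar stable processes the borderline of \eqref{e:intro} is $\alpha=1$.
This case plays the role that dimension two plays for Brownian motion, and we
settle it in Theorem \ref{t:crit}. Together with matching counterexamples,
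this yields a complete answer (Theorem \ref{t:class}): {\em a nondegenerate
symmetric $\alpha$-stable process in $\R^2$ satisfies $\LL(D)<\infty$ for
every bounded domain $D$ if and only if $\alpha\ge1$ or its spectral measure
has full support. When $\alpha\ge1$, every bounded open set satisfies}
\begin{equation}\label{e:CM}
\LL(D)\le c\,(\diam D)^\alpha .
\end{equation}
We also obtain necessary and sufficient conditions, in every dimension, for
non-symmetric stable processes of index $\alpha<1$ and for Brownian motion
with jumps along a subspace.

For \eqref{e:CM}, symmetry can be weakened to the requirement that the
spectral measure have a nonzero symmetric part. Some such condition is needed.
There are planar stable processes of every index $\alpha\in(1,3/2)$ whose jumps
are not confined to a half-plane and for which \eqref{e:CM} fails. We do not
determine the critical index for all planar spectral measures without a
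symmetric part, nor for all spectral measures in dimension $d\ge3$.

Our proofs start from Chung's decomposition of $D$ into level sets of $h$. We
then play two facts against each other. Jumps from a low level of $h$ to a much
higher level must be rare, because $h$ is excessive. On the other hand,
positive definiteness forces many jumps among any large family of subsets of a
ball. Positive definiteness is used here in the spirit of Delsarte's bound for
codes \cite{De}.

Section 2 sets out the assumptions and some preliminary facts. Section 3
contains the general inequality and its consequences, and Section 4 treats the
critical index. In Section 5 we construct domains with unbounded lifetimes.
The last section applies these results to concrete processes.

Functions on $D$ are extended by zero to $D^c$ and to the cemetery. A domain
is a connected open set, and $|B|$ is the Lebesgue measure of $B$. Positive
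constants $c,c_1,c_2,\dots$ may depend on $X$, and the value of $c$ may change
from line to line.

\section{Non-symmetric L\'evy Processes}

Write $\E_0[e^{i\xi\cdot X_t}]=e^{-t\Psi(\xi)}$. The following assumption is
always in force.
\begin{description}
\item{(A1)} There are $\alpha\in(0,2]$ and $c>0$ such that
${\rm Re}\,\Psi(\xi)\ge c|\xi|^\alpha$ for all large $|\xi|$.
\end{description}
By Fourier inversion, $X_t-X_0$ has a density $p_t$ with
\begin{equation}\label{e:p}
\|p_t\|_\infty\le ct^{-d/\alpha},\qquad 0<t\le1 .
\end{equation}
The zeros of ${\rm Re}\,\Psi$ form a bounded group, so $0$ is the only one.
Hence $\|p_t\|_\infty\to0$ as $t\to\infty$.

For an open set $D$, let $\tau_D$ be the first exit time from $D$, and put
$$
P^D_tf(x):=\E_x[f(X_t);\,t<\tau_D],\qquad G_Df:=\int_0^\infty P^D_tf\,dt .
$$
Let $D\subset B(0,R)$. The Markov property gives
\begin{equation}\label{e:tail}
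\P_x(\tau_D>t)\le c_1e^{-c_2t},
\end{equation}
with constants depending only on $X$ and $R$. For $B\subset D$ and
$0<s\le1$ we have $G_D1_B\le s+cs^{-d/\alpha}|B|$, and therefore
\begin{equation}\label{e:small}
\|G_D1_B\|_\infty\le c|B|^{\alpha/(d+\alpha)} .
\end{equation}
If $f$ is bounded, then $G_Df$ is continuous in $D$. Indeed, $P^D_tf(x)$
differs from the continuous function $\E_x[P^D_{t-s}f(X_s)]$ by at most
$\|f\|_\infty\P_x(\tau_D\le s)$, which tends to $0$ locally uniformly in $D$
as $s\downarrow0$.

A Borel function $h:D\to[0,\infty]$ is excessive if $P^D_th\uparrow h$ as
$t\downarrow0$. If $0<h(x)<\infty$, then
$$
\P^h_x(\zeta>t)=\frac{P^D_th(x)}{h(x)},\qquad
\E^h_x[\zeta]=\frac{G_Dh(x)}{h(x)} .
$$
Put $h_n=h\wedge n$ and $f_n=n(h_n-P^D_{1/n}h_n)\ge0$. Then
\begin{equation}\label{e:approx}
G_Df_n=n\int_0^{1/n}P^D_sh_n\,ds\ \uparrow\ h .
\end{equation}
So, to prove $\LL(D)\le c$, it suffices to prove $G_Dh\le ch$ for $h=G_Df$
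with $f\ge0$ bounded.

We will use two standard facts. First, if $U$ is bounded and open, $x\in U$,
and $g\ge0$ vanishes on $U$, then the compensation formula gives
\begin{equation}\label{e:jump}
\E_x\int_0^{\tau_U\wedge t}\!\!\int g(X_s+y)\,\nu(dy)\,ds
\le\E_x[g(X_{\tau_U});\,\tau_U\le t],\qquad 0<t\le\infty .
\end{equation}
Second, Dynkin's formula applied to a bump function gives
\begin{equation}\label{e:exit}
\P_0(\tau_{B(0,r)}\le t)\le ctr^{-2},\qquad 0<r\le1 .
\end{equation}

Our next assumption concerns only a part of the L\'evy measure.
\begin{description}
\item{(A2)} $\sigma$ is a nonzero finite measure on $\R^d$ such that
$\wh\sigma\ge0$ on $\R^d$ and $\sigma\le\nu$ on $\R^d\setminus\{0\}$.
\end{description}
For real $f,g\in L^2(\R^d)$ define
$$
Q(f,g):=\iint f(x)g(x+y)\,\sigma(dy)\,dx
=(2\pi)^{-d}\int\overline{\wh f}\;\wh g\;\wh\sigma\,d\xi .
$$
This form is symmetric and nonnegative definite, and it is monotone on
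nonnegative functions. Let
$$
\EE(t):=Q(p_t,p_t)=(2\pi)^{-d}\int e^{-2t{\rm Re}\,\Psi(\xi)}\,\wh\sigma(\xi)\,d\xi .
$$
\begin{description}
\item{(A3)} One of the following holds:
\begin{description}
\item{(a)} $\sup_{0<t\le1/2}\,t\log(1/t)\,\EE(t)<\infty$;
\item{(b)} $\sigma=\delta_0$ and $\sup_{0<t\le1/2}\,t\,\EE(t)<\infty$.
\end{description}
\end{description}
Case (b) covers planar Brownian motion. By part (3) of the next lemma, case
(a) covers \eqref{e:intro}.

\begin{lemma}\label{l:Q}
Assume (A1)--(A2).
\begin{description}
\item{(1)} If $F\in L^2$ is nonnegative and vanishes outside $B(0,R)$, then
$Q(F,F)\ge c(R)(\int F)^2$.
\item{(2)} If $0\le f\le\int_{s/2}^sp_t(\cdot-x)\,dt$, then
$Q(f,f)\le s^2\EE(s/2)$.
\item{(3)} If $0<\beta<d$ and $\sigma(B(0,r))\le cr^\beta$ for all $r>0$, then
$\EE(t)\le ct^{-(d-\beta)/\alpha}$ for $t\le1$.
\end{description}
\end{lemma}

\begin{proof}
(1) We have $|\wh F(\xi)|\ge\frac12\int F$ for $|\xi|\le1/R$, and
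$\wh\sigma\ge\frac12\sigma(\R^d)$ near $0$.

(2) The Fourier transform of the majorant has modulus at most
$se^{-(s/2){\rm Re}\,\Psi}$. Now use the monotonicity of $Q$.

(3) By Parseval's identity,
$$
\int_{|\xi|\le\rho}\wh\sigma\,d\xi
\le c\int e^{-|\xi|^2/(2\rho^2)}\wh\sigma\,d\xi
=c\rho^d\int e^{-\rho^2|y|^2/2}\sigma(dy)\le c\rho^{d-\beta}.
$$
Sum over dyadic annuli and use (A1).
\end{proof}

\section{Conditional Lifetimes for Non-symmetric L\'evy Processes}

In this section $D$ is an open subset of $B(0,R)$. For a bounded Borel
function $q$ on $D$ put
$$
e_q(t):=\exp\int_0^tq(X_s)\,ds,\qquad
G^q_Df(x):=\E_x\int_0^{\tau_D}e_q(t)f(X_t)\,dt .
$$
We consider potentials $q$ such that, for some finite $a$ and $b$,
\begin{equation}\label{e:q}
\|G^q_D1\|_\infty\le a,\qquad \|q\|_\infty\le b .
\end{equation}
By \eqref{e:tail}, $q=0$ is one of them. Let $M:=1+ab$, and let $W$ be the
least integer with $2^W\ge6M$.

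Let $f\ge0$ be bounded and let $h=G^q_Df$. Since $h=G_D(f+qh)$, the function
$h$ is bounded and continuous in $D$. Both $e_q(t)h(X^D_t)$ and
$e^{-bt}h(X^D_t)$ are supermartingales. For $k\in\Z$ define
$$
U_k:=\{x\in D:\ 2^{k-W}<h(x)<2^{k+W}\},\qquad t_k:=\|G_{U_k}1\|_\infty .
$$
The first lemma adapts the argument of \cite{C}. It does not use (A2)--(A3).

\begin{lemma}\label{l:chung}
We have $G^q_Dh\le4Mh\sum_kt_k$.
\end{lemma}

\begin{proof}
For every stopping time $T\le\tau_D$,
$$
\E_x[e_q(T)]=1+\E_x\int_0^Tq(X_t)e_q(t)\,dt\le M .
$$
Let $A_k=\{x\in D:2^k\le h(x)\le2^{k+1}\}$, $u_k=G^q_D1_{A_k}$ and
$m_k=\sup_{A_k}u_k\le a$. The strong Markov property at the entrance time of
$A_k$ gives
\begin{equation}\label{e:uk}
u_k\le m_k\min(M,\,2^{-k}h).
\end{equation}
Let $x\in A_k$ and $\tau=\tau_{U_k}$. Then
$$
u_k(x)\le G^q_{U_k}1(x)+\E_x[e_q(\tau)u_k(X^D_\tau)] .
$$
The first term equals $G_{U_k}(1+qG^q_{U_k}1)(x)\le Mt_k$. For the second we
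use \eqref{e:uk}. The event $\{h(X^D_\tau)\le2^{k-W}\}$ contributes at most
$2^{-W}Mm_k$. On its complement $h(X^D_\tau)\ge2^{k+W}$, so by optional
stopping the complement contributes at most $2^{1-W}Mm_k$. Hence
$m_k\le Mt_k+m_k/2$. By \eqref{e:uk} again,
$$
G^q_Dh\le\sum_k2^{k+1}u_k\le2h\sum_km_k\le4Mh\sum_kt_k .
$$
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{l:sum}
If (A1)--(A3) hold, then $\sum_kt_k\le c$, where $c$ depends only on $X$,
$\sigma$, $R$, $a$ and $b$.
\end{lemma}

\begin{proof}
All sums below run over a fixed finite set of indices $k$ with
$U_k\ne\emptyset$. By \eqref{e:tail}, $t_k\le c_1$. Put
$s_k=t_k/(3+4c_1)<1/4$ and $\ell_k=\log(1/s_k)>1$. There is $x_k\in U_k$ with
$\P_{x_k}(\tau_{U_k}>s_k)>1/2$, since otherwise the Markov property would give
$t_k\le2s_k$. Define $f_k$ by
$$
f_k(y)\,dy=\int_{s_k/2}^{s_k}\P_{x_k}(X_t\in dy,\ t<\tau_{U_k})\,dt .
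$$
Then $f_k$ vanishes outside $U_k$. By \eqref{e:p} and Lemma \ref{l:Q}(2),
\begin{equation}\label{e:fk}
\int f_k\ge\frac{s_k}4,\qquad \|f_k\|_\infty\le cs_k^{1-d/\alpha},\qquad
Q(f_k,f_k)\le s_k^2\EE(s_k/2).
\end{equation}
Lemma \ref{l:Q}(1), applied to $\sum f_k$, gives
$(\sum s_k)^2\le c\sum_{k\le j}Q(f_k,f_j)$. So it suffices to prove
\begin{equation}\label{e:pairs}
\sum_{k\le j}Q(f_k,f_j)\le c\sum_ks_k .
\end{equation}

Under (A3)(b), $Q(f_k,f_j)=0$ for $j-k\ge2W$, and
$Q(f_k,f_j)\le c\sqrt{s_ks_j}$ for all pairs. This gives \eqref{e:pairs}.
From now on assume (A3)(a).

If $j-k\ge2W$, then $U_j\cap U_k=\emptyset$. By (A2), \eqref{e:jump} and
optional stopping,
$$
Q(f_k,f_j)\le\|f_j\|_\infty\,
\P_{x_k}(X_{\tau_{U_k}}\in U_j,\ \tau_{U_k}\le1)
\le\|f_j\|_\infty\,e^b\,2^{k-j+2W}.
$$
Put $n_j=2W+(d/\alpha)\log_2(1/s_j)$, so that $n_j\le c_2\ell_j$. By
\eqref{e:fk}, the pairs with $j-k\ge n_j$ contribute at most $c\sum s_j$ to
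\eqref{e:pairs}.

For the remaining pairs $0\le j-k<c_2\ell_j$. By the Cauchy--Schwarz
inequality, \eqref{e:fk} and (A3)(a),
$$
Q(f_k,f_j)\le c\Big(\frac{s_ks_j}{\ell_k\ell_j}\Big)^{1/2}.
$$
If $\ell_j\le2\ell_k$, we bound this by $c(s_k/\ell_k+s_j/\ell_j)$. Each $j$
is the larger index of at most $c\ell_j$ such pairs, and each $k$ is the
smaller index of at most $c\ell_k$ of them. So these pairs contribute at most
$c\sum s_k$. If $\ell_j>2\ell_k$, then $s_j<s_k^2$, and
$$
(s_ks_j)^{1/2}\le s_k\,s_j^{1/4}\le s_k\,e^{-(j-k)/(4c_2)} .
$$
These pairs also contribute at most $c\sum s_k$. This proves \eqref{e:pairs}.
\end{proof}

\begin{thm}\label{t:main}
Assume (A1)--(A3), and let $R>0$.
\begin{description}
\item{(1)} There is a constant $c$ such that $\LL(D)\le c$ for every open set
$D\subset B(0,R)$.
\item{(2)} For all $a,b>0$ there is a constant $c$ with the following property.
If $D\subset B(0,R)$ is open and $q$ satisfies \eqref{e:q}, then
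$$
c^{-1}G_Df\le G^q_Df\le c\,G_Df\qquad\text{and}\qquad G^q_Dh\le ch
$$
for every Borel $f\ge0$ and every excessive function $h$ of $X^D$.
\end{description}
\end{thm}

\begin{proof}
Part (1) follows from Lemmas \ref{l:chung} and \ref{l:sum} with $q=0$,
together with \eqref{e:approx}.

For (2) we may assume that $f$ is bounded. If $0\le s\le1$, then
$e_{sq}\le1+e_q$, so the potentials $sq$ satisfy \eqref{e:q} with common
constants. Let $v_s=G^{sq}_Df$. The resolvent identity
$v_s-v_u=(s-u)G^{sq}_D(qv_u)$ shows that $\partial_sv_s=G^{sq}_D(qv_s)$. The
two lemmas then give $|\partial_sv_s|\le cv_s$, so $v_0$ and $v_1$ are
comparable. Finally $G^q_Dh\le cG_Dh\le ch$.
\end{proof}

For the rest of this section $D$ is fixed, and we add the following
irreducibility condition. It is implied by the strict positivity of the killed
transition density, which is assumed in \cite{KS}.
\begin{description}
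\item{(A4)} $P^D_t1_B(x)>0$ for all $t>0$, all $x\in D$ and all Borel sets
$B\subset D$ with $|B|>0$.
\end{description}
The operator $P^D_1$ then has a bounded kernel that is positive almost
everywhere. By Jentzsch's theorem \cite[Theorem V.6.6]{Sc}, its spectral radius
$e^{\lambda_0}\in(0,1)$ on $L^2(D)$ is an algebraically simple eigenvalue, and
the rest of the spectrum has smaller modulus. The corresponding eigenfunctions
$\phi_0$ of $P^D_1$ and $\psi_0$ of its adjoint are bounded, with $\phi_0>0$
everywhere and $\psi_0>0$ almost everywhere. We normalize them by
$\int\phi_0\psi_0=1$.

Put $T_t=e^{-\lambda_0t}P^D_t$. Then $T_t\phi_0=\phi_0$, so $\phi_0$ is
excessive. Since $P_1^D$ maps $L^2(D)$ boundedly into the bounded functions,
there is $\gamma\in(0,1)$ such that
\begin{equation}\label{e:J}
\Big\|T_tg-\phi_0\int g\psi_0\Big\|_\infty\le ce^{-\gamma t}\|g\|_\infty,
\qquad t\ge0 .
\end{equation}
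We now show that any excessive weight can be put into this estimate, with a
constant that does not depend on the weight.

\begin{thm}\label{t:gap}
Assume (A1)--(A4). There is a constant $c$ with the following property. If
$h\not\equiv\infty$ is excessive, then $\int h\psi_0<\infty$, and for every
Borel $f$ with $|f|\le h$,
\begin{equation}\label{e:gap}
\Big|e^{-\lambda_0t}P^D_tf-\phi_0\int f\psi_0\Big|\le ce^{-\gamma t}h
\qquad\text{on }\{h<\infty\},\quad t\ge0 .
\end{equation}
In particular, whenever $0<h(x)<\infty$,
$$
\Big|e^{-\lambda_0t}\P^h_x(\zeta>t)-\frac{\phi_0(x)}{h(x)}\int h\psi_0\Big|
\le ce^{-\gamma t}.
$$
\end{thm}

\begin{proof}
By \eqref{e:small} there is $\delta\in(0,|D|)$ such that
$(1-\lambda_0)\|G_D1_B\|_\infty\le1/2$ whenever $|B|\le2\delta$. Given
$K\subset D$ with $|D\setminus K|\le2\delta$, put
$$
V=(1-\lambda_0)1_K,\qquad q=(1-\lambda_0)1_{D\setminus K},\qquad
T^V_tf(x)=e^{-\lambda_0t}\E_x[e_{-V}(t)f(X^D_t)] .
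$$
The Neumann series gives $\|G^q_D1\|_\infty\le2\|G_D1\|_\infty$. So by Theorem
\ref{t:main}(2), $\int_0^\infty e^tT^V_th\,dt=G^q_Dh\le ch$ for every
excessive $h$. Since $e^{\lambda_0t}T^V_th$ is nonincreasing in $t$, we get
\begin{equation}\label{e:TV}
T^V_th\le ce^{-t}h ,\qquad t\ge0,
\end{equation}
with $c$ independent of $K$ and $h$. We will use Duhamel's formulas
\begin{equation}\label{e:Du}
T_t=T^V_t+\int_0^tT^V_sVT_{t-s}\,ds=T^V_t+\int_0^tT_{t-s}VT^V_s\,ds .
\end{equation}
Fix $\eta>0$ with $|\{\phi_0<\eta\}|\le\delta$.

{\em Step 1: $h=\phi_0$.} Take $K=\{\phi_0\ge\eta\}$ and
$g=f-\phi_0\int f\psi_0$. Then $|g|\le2\phi_0$, and
$|VT_ug|\le ce^{-\gamma u}\phi_0$ by \eqref{e:J}. The first formula in
\eqref{e:Du} and \eqref{e:TV} give $|T_tg|\le ce^{-\gamma t}\phi_0$.

{\em Step 2: $h$ bounded.} Let $n=\inf\{u\ge0:|\{h>u\}|\le\delta\}$. The set
$B=\{h\ge n\}$ has measure at least $\delta$, so $\int_B\phi_0\psi_0\ge c_1>0$.
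By Step 1 there is $t_1$, independent of $h$, such that
$T_{t_1}(\phi_01_B)\ge c_1\phi_0/2$. Since $h\ge nP^D_{t_1}1_B$, this gives
\begin{equation}\label{e:nphi}
n\phi_0\le ch .
\end{equation}
Now take $K=\{\phi_0\ge\eta,\ h\le n\}$ and $g_s=VT^V_sf$. By \eqref{e:TV},
$|g_s|\le cne^{-s}\phi_0$. The second formula in \eqref{e:Du}, Step 1 and
\eqref{e:nphi} yield
$$
|T_tf-\kappa\phi_0|\le ce^{-t}h+cne^{-\gamma t}\phi_0\le ce^{-\gamma t}h,
\qquad \kappa:=\int_0^\infty\!\!\int g_s\psi_0\,dx\,ds .
$$
As $f$ is bounded, \eqref{e:J} shows that $\kappa=\int f\psi_0$.

{\em Step 3: general $h$.} Apply Step 2 to the excessive function $h\wedge N$.
Taking $t=0$ and $f=h\wedge N$ gives $\phi_0\int(h\wedge N)\psi_0\le ch$, so
$\int h\psi_0<\infty$. For general $f$, truncate at $\pm N$ and let
$N\to\infty$.
\end{proof}

With $h=\phi_0$, estimate \eqref{e:gap} says that $X$ conditioned to stay in
$D$ forever converges exponentially in total variation, uniformly in the
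starting point. Related results for planar Brownian motion are due to
Ba\~nuelos and Davis \cite{BD}.

\section{Planar Stable Processes of Critical Index}

Let $X$ be strictly $\alpha$-stable with $\alpha\in(0,2)$. Its L\'evy measure
has the form
$$
\nu(B)=\int_S\int_0^\infty1_B(r\theta)\,r^{-1-\alpha}\,dr\,\mu(d\theta),
$$
where the spectral measure $\mu$ is a finite measure on the unit sphere $S$.
We write $\Sigma=\supp\mu$. We always assume that $X$ is nondegenerate, that
is, $\Sigma$ spans $\R^d$. Then (A1) holds.

We call $X$ {\em two-sided} if $\mu$ dominates a nonzero symmetric measure
$\mu_0$. In that case we take
\begin{equation}\label{e:sigma}
\sigma(B):=\int_S\int_0^11_B(r\theta)(1-r)\,dr\,\mu_0(d\theta).
\end{equation}
Then $\sigma\le\nu$, $\sigma(B(0,r))\le cr$, and
$$
\wh\sigma(\xi)=\int_S\frac{1-\cos(\xi\cdot\theta)}{(\xi\cdot\theta)^2}\,
\mu_0(d\theta)\ge0 .
$$
In the plane, Lemma \ref{l:Q}(3) gives $\EE(t)\le ct^{-1/\alpha}$. So (A3)(a)
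holds if $\alpha>1$, while for $\alpha=1$ this bound misses it by a logarithm.

In the rest of this section $d=2$ and $\alpha=1$. We remove the logarithm by
applying positive definiteness along the conditioned path, rather than to all
the level sets of $h$.

Fix $M_0$ with $\P_0(\sup_{t\le1}|X_t|\ge M_0)\le1/4$. For $v\in\Z^2$, let
$a(v)$ be the $\P_0$-probability that $X$ visits $v+[0,1]^2$ by time $1$. The
first estimate below is of the type proved in \cite{PT}.

\begin{lemma}\label{l:a}
We have $a(v)\le c(1+|v|)^{-2}$, and
$\sum_v\min(\eps,a(v))\le c\eps^{1/3}$ for $0<\eps\le1$.
\end{lemma}

\begin{proof}
Let $B=B(v,M_0+2)$. By the strong Markov property, $a(v)\le2\P_0(X_1\in B)$.
By scaling and \eqref{e:exit}, $\P_0(\tau_{B(0,\rho)}\le1)\le c/\rho$. Hence
$\sum_{|v|>\rho}a(v)\le c/\rho$ for $\rho\ge1$. Splitting the sum at
$\rho=\eps^{-1/3}$ proves the second estimate.

For the first, let $\rho=|v|$ be large. If no jump exceeds $\rho/4$, then
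reaching $B$ requires two successive exits from balls of radius $\rho/4$, each
centered at the current position. By time $1$ this has probability at most
$c\rho^{-2}$. By Mecke's formula for the Poisson process of jumps, the
probability that $X_1\in B$ and some jump exceeds $\rho/4$ is at most
$$
\E_0\int_{|y|>\rho/4}1_B(X_1+y)\,\nu(dy).
$$
This is at most $c\rho^{-2}$, because every ray meets a translate of $B$ in a
segment of bounded length.
\end{proof}

\begin{thm}\label{t:crit}
Let $X$ be a two-sided strictly $1$-stable process in $\R^2$. There is a
constant $c$ such that $\LL(D)\le c\,\diam D$ for every bounded open set $D$.
\end{thm}

\begin{proof}
By translation and scaling we may assume that $D\subset B(0,1)$. Let $h=G_Df$
with $f\ge0$ bounded. We must show that $G_Dh\le ch$. A constant written $c_h$
may depend on $h$; the others depend only on $X$.

{\em Step 1: a skeleton chain.} For $x$ with $h(x)>0$ let
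$$
U_x=\{y\in D:\ h(x)/2<h(y)<2h(x)\}.
$$
Let $s(x)$ be the largest integer power of $2$ such that
$\P_x(\tau_{U_x}>s(x))\ge1/2$. Then $0<s(x)\le c$. Put $\rho_0=0$ and
$Y_n=X^D_{\rho_n}$, where $\rho_{n+1}$ is the minimum of $\rho_n+2s(Y_n)$ and
the first exit time from $U_{Y_n}$ after $\rho_n$. The chain $(Y_n)$ is killed
when it leaves $\{h>0\}$. Let $\Pi$ be its transition kernel.

Under $\P_x$, the ratio $Z=h(Y_1)/h(x)$ has mean at most $1$. By the
maximality of $s(x)$, it lies outside $(1/2,2)$ with probability at least
$1/2$. Since $2\sqrt Z=1+Z-(1-\sqrt Z)^2$, we obtain
\begin{equation}\label{e:sqrt}
\Pi h\le h,\qquad \Pi\sqrt h\le\kappa\sqrt h,\qquad\text{with }\kappa=0.98 .
\end{equation}
The strong Markov property gives $G_Dh\le4sh+\Pi G_Dh$. Also
$G_Dh\le c_h\sqrt h$, by \eqref{e:tail} and the inequality $P^D_th\le h$. So
$\Pi^nG_Dh\to0$, and $G_Dh\le4\sum_n\Pi^n(sh)$.

Let $\wt\P_x$ be the law of the chain with kernel $\Pi(x,dy)h(y)/h(x)$, and
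let $Y_0,\dots,Y_{N-1}$ be the states that it visits. By \eqref{e:sqrt},
$\wt\P_x(N>n)\le c_h\kappa^nh(x)^{-1/2}$. Put $s_n=s(Y_n)$ and
$\Theta=\sum_{n<N}s_n$. Then
\begin{equation}\label{e:Theta}
G_Dh(x)\le4h(x)\,\wt\E_x[\Theta]<\infty .
\end{equation}

{\em Step 2: good indices.} Fix an integer $J$ with
$\sum_{i\ge J}i^{20}\kappa^i\le1/8$. Call $n<N$ {\em good} if both of the
following hold.
\begin{description}
\item{(i)} $s_m\le(1+|m-n|)^3s_n$ for all $m<N$.
\item{(ii)} For all $i\in\{J,2J,4J,\dots\}$ with $n+2i<N$,
$$
h(Y_{n+i})\ge i^{39}h(Y_n)\qquad\text{and}\qquad
h(Y_{n+2i})\ge i^{39}h(Y_{n+i}).
$$
\end{description}
The sum of $s_n$ over the indices that violate (i) is at most
$2\Theta\sum_{j\ge1}(1+j)^{-3}\le\Theta/2$. By \eqref{e:sqrt},
$$
\wt\P_y\big(N>i,\ h(Y_i)<i^{39}h(y)\big)\le i^{20}\kappa^i .
$$
So, given $Y_0,\dots,Y_n$, condition (ii) fails with probability at most $1/4$.
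Writing $\Theta'=\sum_{n\text{ good}}s_n$, we conclude that
\begin{equation}\label{e:good}
\wt\E_x[\Theta']\ge\tfrac14\wt\E_x[\Theta].
\end{equation}

{\em Step 3: positive definiteness.} Define $f_y$ by
$$
f_y(z)\,dz=1_{B(y,M_0s(y))}(z)\int_{s(y)/2}^{s(y)}
\P_y(X_t\in dz,\ t<\tau_{U_y})\,dt .
$$
By scaling, the choice of $M_0$ and Lemma \ref{l:Q},
\begin{equation}\label{e:fy}
\int f_y\ge s(y)/8,\qquad f_y\le c/s(y),\qquad Q(f_y,f_y)\le c\,s(y).
\end{equation}
We will prove that, for every $x$ with $h(x)>0$,
\begin{equation}\label{e:key}
\sum_{j\ge0}\wt\E_x\big[Q(f_x,f_{Y_j});\ 0\text{ and }j\text{ are good}\big]
\le c\,s(x).
\end{equation}
Assume this for the moment, and let $F=\sum_{n\text{ good}}f_{Y_n}$. A good
index remains good when an earlier part of the chain is deleted. So Lemma
\ref{l:Q}(1), the Markov property and \eqref{e:key} give
$$
\wt\E_x[\Theta'^2]\le c\,\wt\E_x[Q(F,F)]\le c\,\wt\E_x[\Theta].
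$$
With \eqref{e:good} this yields $\wt\E_x[\Theta]\le c$, and the theorem
follows from \eqref{e:Theta}.

{\em Step 4: a kernel estimate.} Normalize $h(x)=1$ and put $r=s(x)$. For
$j\ge2J$ choose $i\in\{J,2J,4J,\dots\}$ with $j/4<i\le j/2$. Let $A_j$ be the
event that the chain is alive at step $j$, that
$$
s_j\ge r(1+j)^{-3},\qquad s_l\le r(1+j)^3\quad(0\le l\le j),
$$
and, if $j\ge2J$, that $h(Y_i)\ge i^{39}$ and $h(Y_{2i})\ge i^{39}h(Y_i)$.
This event depends only on $Y_0,\dots,Y_j$, and it occurs if $0$ and $j$ are
good. So the left side of \eqref{e:key} is at most
\begin{equation}\label{e:uncond}
\sum_{j\ge0}\E_x\big[h(Y_j)Q(f_x,f_{Y_j});\,A_j\big].
\end{equation}
We claim that
\begin{equation}\label{e:H}
H(z):=\sum_{j\ge0}\E_x[f_{Y_j}(z);\,A_j]\le\frac{cr}{(r+|z-x|)^2}.
\end{equation}

Put $t=(M_0+2)r(1+j)^4$ and $w=(z-x)/t$. On $A_j$ we have $\rho_j\le t$ and
$$
f_{Y_j}(z)\le c(1+j)^3r^{-1}1_{\{|Y_j-z|\le t\}}.
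$$
Let $j\ge2J$ and $\eps=i^{-39}$. Consider the event that $A_j$ occurs and that
the three increments $Y_i-x$, $Y_{2i}-Y_i$ and $Y_j-Y_{2i}$ lie in the squares
$t(v_l+[0,1]^2)$, $l=1,2,3$. By \eqref{e:sqrt}, an increase of $h$ by the
factor $i^{39}$ has probability at most $\eps$. So, by scaling and the strong
Markov property, this event has probability at most
$$
\min(\eps,a(v_1))\,\min(\eps,a(v_2))\,a(v_3).
$$
If also $|Y_j-z|\le t$, then $|v_1+v_2+v_3-w|\le6$. Hence one of the $v_l$ has
norm at least $(|w|-6)/3$. Its factor is at most $c(1+|w|)^{-2}$, and it can
take only boundedly many values once the other two are fixed. At least one of
the other two factors contains the minimum with $\eps$. Summing by Lemma
\ref{l:a}, we get
$$
\P_x(|Y_j-z|\le t,\ A_j)\le c\,(1+j)^{-13}(1+|w|)^{-2}.
$$
For $j<2J$ the same bound follows directly from Lemma \ref{l:a}. Finally,
$(1+|w|)^{-2}\le t^2(r+|z-x|)^{-2}$. So the $j$th term in \eqref{e:H} is at
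most $c(1+j)^{3-13+8}\,r(r+|z-x|)^{-2}$, and \eqref{e:H} follows.

{\em Step 5: proof of \eqref{e:key}.} We split \eqref{e:uncond} according to
whether $h(Y_j)\le4$. On $A_j$, \eqref{e:fy} and the Cauchy--Schwarz inequality
give $Q(f_x,f_{Y_j})\le cr(1+j)^{3/2}$. By \eqref{e:sqrt},
$\E_x[h(Y_j);h(Y_j)\le4]\le2\kappa^j$. So this part of \eqref{e:uncond} is at
most $cr$.

Let $g=h1_{\{h>2\}}$, which vanishes on $U_x$. If $h(Y_j)>4$, then
$h(Y_j)f_{Y_j}\le2gf_{Y_j}$. So the remaining part is at most $2Q(f_x,gH)$. If
$f_x(z)>0$, then $|z-x|\le M_0r$, and \eqref{e:H} gives
$H(z+y)\le cr|y|^{-2}$. By \eqref{e:sigma}, $|y|^{-2}\sigma(dy)\le\nu(dy)$.
Therefore, by \eqref{e:jump},
$$
Q(f_x,gH)\le cr\iint f_x(z)g(z+y)\,\nu(dy)\,dz
\le cr\,\E_x[h(X^D_{\tau_{U_x}})]\le cr .
$$
This proves \eqref{e:key}.
\end{proof}

\section{Domains with Unbounded Conditional Lifetimes}

In this section $X$ is of one of the following two types.
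\begin{description}
\item{(S)} $X$ is strictly $\alpha$-stable with $\alpha<2$. If $\alpha<1$,
then $\Sigma$ is not contained in a closed hemisphere.
\item{(G)} The Gaussian part of $X$ is nondegenerate. We then put $\alpha=2$.
\end{description}
As in the three-dimensional example of \cite{CM}, we force the conditioned
process through a long and narrow passage. The new difficulty is to prevent it
from skipping ahead by jumps. We begin with a standard support property.

\begin{lemma}\label{l:supp}
There are $c,r_0>0$, with $r_0=\infty$ for type (S), such that
$$
\P_0\Big(\sup_{t\le1}|r^{-1}X_{r^\alpha t}-tv|<1/8\Big)\ge c,
\qquad |v|\le1,\quad r<r_0 .
$$
Consequently, if $r<r_0$ and $D$ contains the $r$-neighborhood of a curve of
length $\ell$ from $x_1$ to $x_2$, then $X^D$, started in $B(x_1,r/4)$, hits
$B(x_2,r/4)$ with probability at least $e^{-c_1(1+\ell/r)}$.
\end{lemma}

\begin{proof}
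The second assertion follows from the first by the Markov property, using steps
of length at most $r/4$. For type (G), $r^{-1}X_{r^2t}$ converges in law to a
nondegenerate Brownian motion as $r\to0$, and this gives the first assertion.
For type (S), by scaling and compactness it suffices to show that
$\P_0(\sup_{t\le1}|X_t-tv|<1/16)>0$ for each $v$.

Remove the jumps larger than $\delta$, and let $b_\delta$ be the mean at time
$1$ of what remains. Then multiply the jump intensity by $1+k(y)$, where
$k\ge-1/2$ is bounded and vanishes near $0$. The resulting law on the time
interval $[0,1]$ is absolutely continuous with respect to $\P_0$. At time $1$
its mean and variance are
$$
b_\delta+\int_{|y|\le\delta}yk(y)\,\nu(dy)\qquad\text{and}\qquad
\int_{|y|\le\delta}|y|^2(1+k(y))\,\nu(dy).
$$
By Doob's inequality, it is enough to make the mean equal to $v$ while the
variance tends to $0$ with $\delta$.

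If $\alpha\ge1$, then $\int_{|y|\le\delta}|u\cdot y|\,\nu(dy)=\infty$ for every
$u\ne0$. The means obtainable with $|k|\le1/2$ thus form a convex set lying in
no half-space, so they fill $\R^d$.

If $\alpha<1$, then $b_\delta\to0$. By the assumption on $\Sigma$, the vectors
$\int\theta k_0(\theta)\mu(d\theta)$ with bounded $k_0\ge0$ fill $\R^d$. So we
can represent $v-b_\delta$ in this way with $\|k_0\|_\infty\le c$. Take for $k$
the multiple of $k_0(y/|y|)1_{\{\delta/2<|y|\le\delta\}}$ that gives mean $v$.
Then $\int|y|^2k\,d\nu\le c\delta$.
\end{proof}

In the next lemma, $I$ measures progress through $D$, and $T_B$ is the hitting
time of $B$.

\begin{lemma}\label{l:slow}
Let $m_0,K_0>0$, $m\ge m_0$ and $N\ge4m_0$. Let $D$ be a bounded open set, and
let $I:D\to[0,N]$ be a Borel function such that
\begin{description}
\item{(1)} $I(y)-I(x)\le m_0$ if $|y-x|\le2r$;
\item{(2)} $I(y)-I(x)\le m$ if $y-x\in\supp\nu$;
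\item{(3)} $\P_{x_0}(T_B<\tau_D)\ge e^{-K_0N}$ for some point $x_0$ with
$I(x_0)=0$ and some open ball $B\subset\{I=N\}$.
\end{description}
For type (S), assume that $m=m_0$. For type (G), assume that $r$ is smaller
than a suitable constant depending on $X$, $m_0$, $K_0$ and $m$. Then
$\LL(D)\ge cNr^\alpha$, where $c$ depends only on $X$, $m_0$ and $K_0$.
\end{lemma}

\begin{proof}
Let $\rho$ be the exit time from $B(X_0,r)$, and let
$\lambda=\Lambda r^{-\alpha}$ with $\Lambda$ to be chosen. By \eqref{e:exit}
and, for type (S), scaling, $\E_x[e^{-\lambda\rho}]\le c_1/\Lambda$.

By the compensation formula, almost surely every jump before $\tau_D$ starts in
$D$ and belongs to $\supp\nu$. So on $\{\rho<\tau_D\}$ the increment
$I(X_\rho)-I(x)$ is at most $m_0+m$. It is at most $m_0$ unless the jump at
time $\rho$ is larger than $r$. Therefore
$$
\E_x\big[e^{-\lambda\rho+2K_0(I(X_\rho)-I(x))};\,\rho<\tau_D\big]
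\le\frac{c_1e^{2K_0m_0}+e^{2K_0(m_0+m)}\,r^\alpha\nu(|y|>r)}{\Lambda}.
$$
The quantity $r^\alpha\nu(|y|>r)$ is constant for type (S), and tends to $0$
with $r$ for type (G). So the right side is at most $1$ for some
$\Lambda=\Lambda(X,m_0,K_0)$.

Let $\rho_0=0,\rho_1,\rho_2,\dots$ be the iterates of $\rho$. Then
$\exp(-\lambda\rho_n+2K_0I(X_{\rho_n}))1_{\{\rho_n<\tau_D\}}$ is a
supermartingale. On $\{T_B<\tau_D\}$, condition (1) shows that
$I(X_{\rho_n})\ge N-m_0$ for some $\rho_n\le T_B$. Optional stopping gives
$$
\E_{x_0}[e^{-\lambda T_B};\,T_B<\tau_D]\le e^{-2K_0(N-m_0)}.
$$
By (3) and Jensen's inequality,
$\lambda\,\E_{x_0}[T_B\mid T_B<\tau_D]\ge K_0N/2$. The function
$h(x)=\P_x(T_B<\tau_D)$ is excessive, and $P^D_th(x)\ge\P_x(t<T_B<\tau_D)$.
Hence $\E^h_{x_0}[\zeta]\ge K_0N/(2\lambda)$.
\end{proof}

\begin{thm}\label{t:neg}
In each of the following cases there is a bounded domain $D$ with
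$\LL(D)=\infty$.
\begin{description}
\item{(a)} $X$ is of type (S), $\alpha<1$ and $\Sigma\ne S$.
\item{(b)} $X$ is of type (S), $d\ge2$, and $\Sigma$ is disjoint from a closed
half of some great circle.
\item{(c)} $X$ is of type (G), $d\ge3$, and $\nu$ is carried by a subspace of
codimension two.
\end{description}
\end{thm}

\begin{proof}
In cases (a) and (b), choose coordinates so that $\Sigma$ is disjoint from the
cone $C=\{se_1:s\ge0\}$, respectively $C=\{se_1+te_2:s\ge0,\ t\in\R\}$. By
compactness there is $K\ge8$ such that
\begin{equation}\label{e:cone}
\dist(v,\supp\nu)\ge4|v|/K,\qquad v\in C .
\end{equation}
In case (c), choose coordinates so that $\supp\nu\subset\{x_1=x_2=0\}$, and
put $K=8$.

For $j\ge1$ let $a_j=2^{-j}$ and $b_j=-2^{1-j}$. Let $m_j\le n_j$ be positive
integers, to be chosen later, with $n_j\ge4$ increasing. Put
$\delta_j=a_j/(4n_j)$ and $r_j=\delta_j/K$.

We define a self-avoiding path $\Gamma_j$ from $b_je_1$ to $b_{j+1}e_1$ along
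the edges of the lattice $b_je_1+\delta_j\Z^d$. In the first and last quarters
of the slab $\{b_j\le x_1\le b_{j+1}\}$ it follows the $x_1$-axis. Its middle
part $\Gamma_j'$ is as follows.
\begin{description}
\item{(a)} $\Gamma_j'$ also follows the axis.
\item{(b)} $\Gamma_j'$ is a planar zigzag. It repeats $2n_j$ times a run of
$n_j$ edges in direction $\pm e_2$, with alternating signs, followed by one
edge in direction $e_1$.
\item{(c)} $\Gamma_j'$ is obtained from this zigzag by inserting, before each
edge, a run of $m_j$ edges in direction $\pm e_3$, with alternating signs.
\end{description}
Then $D=\bigcup_j\{x:\dist(x,\Gamma_j)<r_j\}$ is a bounded domain. To each
$x\in D$ assign, in a Borel way, an index $i$ and a point $p(x)\in\Gamma_i$
with $|x-p(x)|<r_i$.

Fix $j$. Let $r_jI(x)$ be the length of the part of $\Gamma_j'$ that precedes
$p(x)$ on the curve $\bigcup_i\Gamma_i$, and let $r_jN$ be the length of
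$\Gamma_j'$. We check the hypotheses of Lemma \ref{l:slow} with $r=r_j$.

Suppose that $I(y)>I(x)$, and that either $|y-x|\le2r_j$ or $y-x\in\supp\nu$.
Then $p(x)\in\Gamma_i$ for some $i\le j$, and $p(x)$ precedes $p(y)$. If
$|y-x|\le2r_j$, then $|p(y)-p(x)|<4r_i<\delta_i$. If $y-x\in\supp\nu$ in case
(a) or (b), then $p(y)-p(x)\in C$, and \eqref{e:cone} gives
$|p(y)-p(x)|<\delta_i$. If $y-x\in\supp\nu$ in case (c), the same inequality
holds for the projections of $p(x)$ and $p(y)$ on the $(x_1,x_2)$-plane.

In every case the first coordinates of $p(x)$ and $p(y)$ differ by less than
$\delta_i\le a_i/16$. Because of the straight quarters, this forces $i=j$ and
$p(y)\in\Gamma_j$. Two points of a self-avoiding lattice path that are closer
than the mesh lie on the same edge or on consecutive edges. We apply this to
$\Gamma_j$ and, in case (c), also to its planar projection. It follows that (1)
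and (2) hold with $m_0=2K$, where $m=m_0$ in cases (a) and (b), and
$m=K(3m_j+2)$ in case (c).

Let $x_0$ be the vertex just before $\Gamma'_j$, and let $B$ be the ball of
radius $r_j/4$ about the vertex just after it. Lemma \ref{l:supp} gives (3),
with $K_0$ independent of $j$, $m_j$ and $n_j$. So, when $n_j$ is large enough,
$\LL(D)$ is at least
$$
c\,a_j^\alpha n_j^{1-\alpha},\qquad c\,a_j^\alpha n_j^{2-\alpha},\qquad
c\,a_j^2m_j
$$
in cases (a), (b) and (c) respectively. Take $m_j=8^j$ and let $n_j$ grow fast
enough. These lower bounds then tend to infinity.
\end{proof}

In the plane, case (b) applies when $\Sigma$ lies in an open half-circle. The
next result shows that two-sidedness cannot be replaced by the condition that
$\Sigma$ lie in no half-circle.

\begin{prop}\label{p:three}
Let $X$ be a strictly $\alpha$-stable process in $\R^2$ with $1<\alpha<3/2$,
such that $\Sigma$ consists of the directions of $(0,1)$, $(1,-1)$ and
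$(-1,-1)$. Then $\LL(D)/(\diam D)^\alpha$ is unbounded over bounded open sets
$D$.
\end{prop}

\begin{proof}
Let $n$ be large and $L=100n$. Let $P$ be the union of the {\em bar}
$(0,4)\times(0,n)$ and the {\em hook} $(0,16)\times(n-4,n)$. The {\em piece}
in row $i$ and column $j$ is $w+P$, where $w=(jL+20i,\,3iL)$. We list the rows
$i=0,\dots,n-1$ in increasing order. Even rows use the columns $j=1,\dots,n$
and odd rows use $j=n-1,\dots,0$, in these orders.

Between consecutive pieces $w+P$ and $w'+P$ we insert in the list a
{\em relay}. This is the open square of side $4$ with center
$$
(w_1'+14,\ w_2+2-|w_1'-w_1+12|).
$$
The center lies on a downward diagonal from $w+(2,2)$, and directly below the
end of the next hook. We assign the relay to the row of $w+P$. Its points have
height within $40$ of $w_2-L$. Let $D$ be the union of all pieces and relays.
Then $\diam D\le cn^2$.

Let $I$ start at $0$. In each piece with $3\le j\le n-3$, let it increase at
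unit rate down the part of the bar below the hook. Let it keep its current
value along the rest of the list. Its final value $N$ is comparable to $n^3$.
We check Lemma \ref{l:slow} with $r=1$ and $m=m_0=20$. Condition (1) holds
because distinct components of $D$ are at distance at least $4$.

We turn to (2). Distinct pieces have disjoint horizontal projections. So an
upward jump within $D$ either stays in one component or leads from a relay to
the next hook, and it does not increase $I$. A diagonal jump cannot reach a
higher row, and it does not increase $I$ if it reaches a lower row. Inside one
component it increases $I$ by at most $16$. It cannot join two pieces of the
same row, since $L-16>n$.

From a piece, a diagonal jump can reach a relay of the same row only in an
adjacent column. The relay that follows the piece can be reached only from
within $20$ of the bottom of the bar. Any other relay in an adjacent column
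comes earlier in the list, unless it is the last relay of the row. That relay
can be reached only from the last three pieces of the row, where $I$ already
has the same value. Finally, a diagonal jump between two relays of one row
requires them to be in the same column, and then $I$ agrees on them. This
proves (2).

For (3), let the process cross each piece from $w+(14,n-2)$ to $w+(2,2)$ along
the center lines, jump to the relay, and then jump to the next hook. By Lemma
\ref{l:supp}, a crossing has probability at least $e^{-cn}$. Each of the two
jumps has length at most $5L$. To perform one in unit time, let the process
without its jumps larger than $1$ move to the center point as in Lemma
\ref{l:supp}, and add exactly one large jump within $1/8$ of the required
vector. By independence this has probability at least $cL^{-1-\alpha}$. There
are $n^2$ pieces, so (3) holds with $K_0$ independent of $n$.

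Hence $\LL(D)\ge cn^3\ge cn^{3-2\alpha}(\diam D)^\alpha$.
\end{proof}

\section{Examples}

We first record the case of a L\'evy measure with full support. When the
killed transition density is continuous, this follows from \cite{CW,KS}. We
give a direct proof that does not need continuity.

\begin{prop}\label{p:full}
If (A1) holds and $\supp\nu=\R^d$, then $\LL(D)<\infty$ for every bounded open
set $D$.
\end{prop}

\begin{proof}
Constants may now depend on $D$. Let $h=G_Df$ with $f\ge0$ bounded. By Lemma
\ref{l:chung} with $q=0$, it suffices to bound $\sum t_k$.

Choose disjoint balls $B(x_i,2\rho)\subset D$, $i=1,2$. Let $g$ be the density
of $\int_s^{2s}\P_0(X_t\in\cdot\,,\,t<\tau_{B(0,\rho/2)})\,dt$, with $s$ so
small that $g\ne0$. The occupation density of $X^{B(0,\rho)}$ started at $0$
is at least $g*g/s$. This function is continuous and nonzero, so it is bounded
below on some ball. Since $\nu$ has full support, \eqref{e:jump} gives
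$$
h(x)\ge c\int_{D\setminus B(x_i,2\rho)}h,\qquad x\in B(x_i,\rho).
$$
Put $m=\inf_{B(x_1,\rho)}h$. Using the inequality for $i=1$ and then for
$i=2$, we get $\int_Dh\le cm$. In particular we may assume that $m>0$.

If $2^{k+W}>m$, we use $|U_k|\le cm2^{-k}$ and \eqref{e:small} to get
$t_k\le c(m2^{-k})^{\alpha/(d+\alpha)}$. If $2^{k+W}\le m$, then $U_k$ misses
$B(x_1,\rho)$, and \eqref{e:jump} gives $cmt_k\le2^{k+W}$. Summing the two
geometric series completes the proof.
\end{proof}

\begin{thm}\label{t:class}
Let $X$ be a nondegenerate strictly $\alpha$-stable process in $\R^d$.
\begin{description}
\item{(1)} Let $d=2$. If $\alpha=2$, or if $1\le\alpha<2$ and $X$ is two-sided,
then $\LL(D)\le c(\diam D)^\alpha$ for every bounded open set $D$.
\item{(2)} Let $\alpha<1$, and suppose that $\Sigma$ lies in no closed
hemisphere. Then $\LL(D)<\infty$ for every bounded domain $D$ if and only if
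$\Sigma=S$.
\end{description}
In particular, if $d=2$ and $X$ is symmetric, then $\LL(D)<\infty$ for every
bounded domain $D$ if and only if $\alpha\ge1$ or $\Sigma=S$.
\end{thm}

\begin{proof}
For $\alpha>1$, part (1) follows from Theorem \ref{t:main} and scaling. Here
$\sigma$ is given by \eqref{e:sigma} if $\alpha<2$, and $\sigma=\delta_0$ if
$\alpha=2$. For $\alpha=1$ it is Theorem \ref{t:crit}. Part (2) follows from
Proposition \ref{p:full} and Theorem \ref{t:neg}(a).
\end{proof}

\begin{remark}\label{r:IU}{\rm
When $\alpha<2$ and $\Sigma\ne S$, part (1) cannot be deduced from intrinsic
ultracontractivity. Suppose that $e_1\notin\Sigma$, and let
$D=\{0<x_1<1,\ |x_2|<u(x_1)\}$. Here $u$ is continuous,
$0<u(s)\le\eps s$, and for $n\ge2$ we require $u(s)=\eps s$ on
$8^{-n}[0.9,1.5]$ and $u=w_n$ on $8^{-n}[2,6]$.

If $\eps$ is small, a jump within $D$ at most doubles the first coordinate. So
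a path from $z_n=(8^{-n},0)$ to a fixed ball $B\subset D\cap\{x_1>1/2\}$ must
visit the set where $x_1\in8^{-n}[2.5,5]$. From there it must travel a distance
$8^{-n}/2$ before its second coordinate changes by $2w_n$. The probability of
this tends to $0$ with $w_n$, whereas $\P_{z_n}(\tau_D>1)$ has a positive lower
bound independent of $w_n$. So if $w_n\to0$ fast enough, the ratio
$\P_x(\tau_D>1)/\P_x(X^D_1\in B)$ is unbounded. The two-sided density bound
that accompanies intrinsic ultracontractivity \cite[Section 3]{KS} would make
it bounded.}
\end{remark}

\begin{example}{\rm
Let $d\ge2$, and let the coordinates of $X$ be independent symmetric
$\alpha$-stable processes with $\alpha<2$. Then $\LL(D)<\infty$ for every
bounded domain if and only if $d=2$ and $\alpha\ge1$. For $d=2$ this is Theorem
\ref{t:class}. For $d\ge3$, apply Theorem \ref{t:neg}(b) to a plane that
contains no coordinate axis.}
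\end{example}

\begin{example}\label{eg:sub}{\rm
Assume (A1), and let $V$ be a subspace of dimension $k\ge1$. Suppose that $\nu$
dominates a positive multiple of $k$-dimensional Lebesgue measure on a
neighborhood of $0$ in $V$. For small $\eps$, the measure on $V$ with density
$\eps\prod_{i=1}^k(\eps-|y_i|)_+$ satisfies (A2). By Lemma \ref{l:Q}(3), it
satisfies (A3)(a) if $\alpha+k>d$. In that case Theorem \ref{t:main} applies,
and so does Theorem \ref{t:gap} whenever (A4) holds.}
\end{example}

\begin{example}{\rm
Let $X$ have a nondegenerate Gaussian part and any drift. Suppose that $\nu$ is
carried by a subspace $V$ of dimension $k\ge0$ and, if $k\ge1$, satisfies the
lower bound of Example \ref{eg:sub}. Then $\LL(D)<\infty$ for every bounded
domain if and only if $d\le2$ or $k\ge d-1$. Sufficiency follows from Theorem
\ref{t:main}, using (A3)(b) if $d\le2$ and Example \ref{eg:sub} otherwise.
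Necessity is Theorem \ref{t:neg}(c).

Thus arbitrarily rare jumps along one plane rule out the Cranston--McConnell
counterexample in $\R^3$, while jumps along one line do not. In the latter case
$t\,\EE(t)$ is bounded, so the logarithm in (A3)(a) cannot be omitted.}
\end{example}

\end{document}
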